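\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Sel}{\op{Sel}}
\newcommand{\GL}{\op{GL}}
\newcommand{\Gal}{\op{Gal}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\St}{\op{St}}
\newcommand{\ord}{\op{ord}}
\newcommand\mtx[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Corollary}[Th]{Corollary}
\newtheorem{Example}[Th]{Example}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Definition}[Th]{Definition}
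\newtheorem{Fact}[Th]{Fact}

\begin{document}
\title{Residually reducible Galois representations with prescribed Iwasawa invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $\bar\rho$ be any mod-$p$ Galois representation which is an extension of the trivial character by an odd character. We show that for every $N\geq1$ and every sufficiently large $\lambda$, there is an ordinary modular lift of $\bar\rho$ of weight $2$, over a prescribed coefficient ring, whose Selmer group has Iwasawa invariants exactly $(N,\lambda)$. Ray and Sujatha had obtained the inequality $\mu\geq N$ under further hypotheses. We determine the set of all $\mu$-invariants of weight $2$ lifts, and prove results in higher weight.
\end{abstract}
\maketitle

\section{Introduction}
Let $p$ be an odd prime and let $\cO$ be the valuation ring of a finite extension $K$ of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$. A lattice $T$ in an ordinary modular Galois representation has a Selmer group over the cyclotomic $\Z_p$-extension $\Q_\infty$, and hence Iwasawa invariants $\mu$ and $\lambda$. When $T$ is residually reducible, $\mu$ can be positive. Lower bounds come from Galois submodules \cite{Gr,Dr}. In the terminology of Ray and Sujatha \cite{RS}, the \emph{degree of alignment} of $T$ is the largest $n$ such that the ordinary line is stable under $G_\Q$ modulo $\varpi^n$, with odd action. Greenberg's conjecture \cite[Conjecture 1.11]{Gr}, extended to modular forms, predicts that $\mu$ equals this degree. The difficulty is the upper bound.

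Throughout, we fix a continuous representation
\[\bar\rho=\mtx{\varphi}{*}{0}{1}:G_\Q\to\GL_2(\F),\qquad\varphi\text{ odd},\]
and write $\chi$ for the cyclotomic character and $\bar\chi$ for its reduction. An \emph{ordinary modular lift of weight $k$} is a lift $\rho_T:G_\Q\to\GL_2(\cO)$ of $\bar\rho$ itself, not just of its semisimplification, which arises from a cuspidal newform of weight $k$ and has an unramified rank one quotient at $p$. An assertion about its invariants includes the assertion that its Selmer group is cotorsion. We measure $\mu$ in powers of $\varpi$.

The main theorem of \cite{RS} produces such a lift with $\mu\geq N$, for $\cO=\op W(\F)$ and $k\equiv2\bmod p^N(p-1)$. It assumes that $p\geq5$, that $\bar\rho$ is indecomposable, that $\varphi^2\neq1$, $\varphi\neq\bar\chi^{-1}$ and $\varphi|_{G_p}\neq1,\bar\chi$, and that the values of $\varphi$ span $\F$. We remove these assumptions, replace the inequality by an equality, and prescribe $\lambda$ as well.

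\begin{Th}\label{main}
Let $N\geq1$.
\begin{enumerate}
\item There is an integer $\lambda_0$ such that, for every $\lambda\geq\lambda_0$, the representation $\bar\rho$ has an ordinary modular lift of weight $2$ with Iwasawa invariants exactly $(N,\lambda)$.
\item If $\varphi\neq\bar\chi^{-1}$, the same holds in every weight $k\geq2$ with $\varpi^N\mid k-2$, and $\lambda_0$ can be taken independent of $N$ and $k$.
\end{enumerate}
\end{Th}

These lifts have degree of alignment $N$, so they satisfy Greenberg's prediction. They also have $\mu=N$ over every admissible pro-$p$ Lie extension, with no cotorsion hypothesis (Proposition \ref{lie}). In weight $2$ we obtain the complete list of $\mu$-invariants.

\begin{Corollary}\label{spectrum}
The set of $\mu$-invariants of the ordinary modular lifts of $\bar\rho$ of weight $2$ is $\{0,1,2,\dots\}$ if $\varphi$ is unramified at $p$ and $\bar\rho|_{G_p}$ splits. Otherwise it is $\{1,2,3,\dots\}$.
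\end{Corollary}

Under two of the hypotheses of \cite{RS}, the range of weights can be enlarged further.

\begin{Th}\label{weights}
Assume $\varphi\neq\bar\chi^{-1}$ and $\varphi|_{G_p}\neq\bar\chi$. Let $S_1$ be the set of primes $v\neq p$ at which $\bar\rho$ is ramified and $\varphi$ is not. For $k\geq2$ put
\[m=\min_{v\in S_1}\ord_\varpi\big((k-2)(v^{p-1}-1)\big),\]
so that $m=\infty$ if $k=2$ or $S_1=\emptyset$.
\begin{enumerate}
\item For $1\leq N<2m$ there is an ordinary modular lift of weight $k$ whose $\mu$-invariant and degree of alignment are both $N$.
\item Suppose that $m<\infty$, $p\geq5$, $\cO=\op W(\F)$, and no prime of $S_1$ is $\pm1$ modulo $p$. Then every ordinary modular lift of weight $k$ has degree of alignment less than $2m$.
\end{enumerate}
\end{Th}

Thus the range in (1) is sharp for the degree of alignment. Its sharpness for $\mu$ would follow from Greenberg's prediction for arbitrary lifts, which is not proved here.

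Exact values of $\mu$ were previously obtained in certain Eisenstein Hida families, under hypotheses on the Hecke algebra, by Bella\"iche and Pollack \cite{BP}; see also \cite{PW}. Trifkovi\'c \cite{Tr} proved Greenberg's conjecture for infinitely many elliptic curves at $p=3,5$, and our criterion in section \ref{s3} is in the same spirit. Lin and Yin \cite{LY} have announced the conjecture for elliptic curves over $\Q$ at odd Eisenstein primes; their work is not used here. When $\mu=0$, Ray \cite{Ray} prescribed $\lambda$ for residually irreducible forms by combining level raising with the formula of Greenberg and Vatsal \cite{GV}, an idea which we reuse. Ghate and Ray \cite{GR} constructed residually reducible lifts with large Selmer rank.

The lifting theorem of Hamblen and Ramakrishna \cite{HR}, on which \cite{RS} rests, was extended by Fakhruddin, Khare and Patrikis \cite{FKP2} to all $\varphi\neq\bar\chi^{-1}$. Their lifts have large image modulo $\varpi^2$, whereas ours must stay reducible modulo $\varpi^N$, so we prove the lifting statements that we need. The methods are adapted from the doubling argument of Khare, Larsen and Ramakrishna \cite{KLR}, the relative deformation theory of \cite{FKP1}, and Neukirch's pigeonhole argument and Shafarevich's shrinking procedure \cite[Chapter IX]{NSW}. For other recent work on lifting from $\cO/\varpi^n$, see \cite{NP}.

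Section \ref{s2} fixes notation. In section \ref{s3} we show that ramification at one well chosen prime forces $\mu=N$, and section \ref{s4} treats $\lambda$. Section \ref{s5} contains the lifting arguments. The results above are proved in section \ref{s6} and illustrated in section \ref{s7}.

\section{Preliminaries}\label{s2}
Let $S_0$ consist of $p$ and the primes at which $\varphi$ ramifies. The letters $S,\Sigma$ denote finite sets of primes containing $S_0$. Let $\Q_\Sigma$ be the maximal extension unramified outside $\Sigma\cup\{\infty\}$, with group $G_\Sigma$. At a prime $v$ we choose a decomposition group $G_v$, with inertia group $I_v$ and Frobenius $\sigma_v$. For $v\ne p$ we choose $\tau_v$ generating a Sylow pro-$p$ subgroup of $I_v$, and let $s_v$ be the number of primes of $\Q_\infty$ above $v$. If $v$ is supplied by Chebotarev's theorem, the choices are made so that $\sigma_v$ has the prescribed image. Fix a complex conjugation $c$, and a basis in which $\bar\rho(c)=\op{diag}(-1,1)$. Put
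\[\nu=\nu_k=\tilde\varphi\langle\chi\rangle^{k-1},\]
where $\tilde\varphi$ is the Teichm\"uller lift and $\langle\chi\rangle$ is the pro-$p$ part of $\chi$. All lifts that we construct have determinant $\nu$.

Abbreviate $H^i(\Q_\Sigma/\Q_\infty,-)$ to $H^i(-)$. Let $T$ be a rank two $G_\Sigma$-lattice with a $G_p$-stable line $T^+$ such that $T^-=T/T^+$ is unramified. A line always means a rank one direct summand. Put $V=T\otimes K$, $A=V/T$ and $A^\pm=T^\pm\otimes K/\cO$. With $I_\infty$ the inertia group of $\Q_\infty$ at $p$, set
\[\Sel^\Sigma(A)=\ker\big(H^1(A)\to H^1(I_\infty,A^-)\big).\]
The Selmer group $\Sel(A)$ consists of those classes which are also trivial at all primes not above $p$. Define $\Sel^\Sigma(A[\varpi])$ in the same way. As $A^-$ is divisible and unramified, $\Sel^\Sigma(A[\varpi])$ is the preimage of $\Sel^\Sigma(A)[\varpi]$ under the surjection $H^1(A[\varpi])\to H^1(A)[\varpi]$.

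Let $\Omega=\F[[\Gal(\Q_\infty/\Q)]]=\F[[t]]$. The first fact below is the standard consequence of the Ferrero--Washington theorem and the Euler characteristic formula.

\begin{Fact}[{\cite{FW}, \cite[Chapter XI]{NSW}}]\label{FW}
For a character $\theta:G_\Sigma\to\F^\times$ we have $H^2(\F(\theta))=0$. The $\Omega$-module $H^1(\F(\theta))$ is cofinitely generated, of corank $1$ if $\theta$ is odd and $0$ if $\theta$ is even. Its subgroup of classes unramified at $p$ is finite.
\end{Fact}

\begin{Fact}[{\cite[Propositions 2.1, 2.4 and Corollary 2.3]{GV}}]\label{GV}
The quotient $\Sel^\Sigma(A)/\Sel(A)$ is cofinitely generated over $\cO$. If $V$ is odd and irreducible and $\Sel(A)$ is cotorsion, its corank is $\sum_{v\in\Sigma\setminus\{p\}}s_vd_v$. Here $d_v$ is the number of eigenvalues of $\sigma_v$ on the coinvariants $V_{I_v}$ which reduce to $v$.
\end{Fact}

\begin{Definition}
A \emph{local datum} at $v$ is a representation $\rho_v:G_v\to\GL_2(\cO)$ of determinant $\nu$, with a stable line whose quotient character $\xi$ is unramified, such that $\alpha:=\nu\xi^{-2}\neq1$. It is \emph{Steinberg} if $\alpha=\chi$. A prime $v$ is \emph{nonsplit} for a representation $\rho$ if $v\equiv-1\bmod p$ and $\rho|_{G_v}$ is Steinberg with $\bar\xi(\sigma_v)=-1$.
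\end{Definition}

\begin{Fact}\label{modular}
Let $k\geq2$. An absolutely irreducible, finitely ramified lift $\rho$ of $\bar\rho$ with determinant $\nu_k$ and an unramified rank one quotient at $p$ arises from a newform of weight $k$.
\end{Fact}

This is the main theorem of Skinner and Wiles \cite{SW} if $\varphi|_{G_p}\neq1$, and is due to Pan \cite[Theorem 1.0.2]{Pan} otherwise. If such a $\rho$ is Steinberg at $v\neq p$, then it is ramified at $v$, by local-global compatibility and the Ramanujan bound.

\section{Results on the exact value of $\mu$}\label{s3}
Let $\kappa:G_\Q\to\Omega^\times$ be the tautological character, let $\cK=\F((t))$, and let $\cD=(\cK/\Omega)(\kappa)$. By Shapiro's lemma $H^i(Y)=H^i(G_\Sigma,Y\otimes\cD)$ for a finite $\F[G_\Sigma]$-module $Y$, and likewise locally. Note that $s_v=\ord_t(\kappa(\sigma_v)-1)$.

Since $\varphi$ and $\bar\chi$ are odd, the Euler characteristic formula allows us to fix cocycles
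\[y:G_{S_0}\to\Omega(\varphi\kappa),\qquad z:G_{S_0}\to\Omega(\bar\chi\kappa^{-1})\]
whose classes are not $\Omega$-torsion. Put $w(g)=\ord_t(y(g)z(g))$. The classes of the cocycles $ay\bmod\Omega$, for $a\in\cK$, form a nonzero divisible submodule $\cK y$ of $H^1(G_\Sigma,\cD(\varphi))$. By Fact \ref{FW} it has finite codimension, say $r_\Sigma$.

\begin{Definition}
Let $\ell\in\Sigma\setminus S_0$ satisfy $\varphi(\sigma_\ell)=\bar\chi(\sigma_\ell)=1$. Let $s$ be the sum of the $s_v$ over the other primes $v\equiv1\bmod p$ in $\Sigma$. We call $\ell$ \emph{dominant in $\Sigma$} if $s_\ell>s+w(\sigma_\ell)$.
\end{Definition}

\begin{Th}\label{criterion}
Let $N\ge1$, and let $T=\cO e_1\oplus\cO e_2$ be as in section \ref{s2}, with $V$ irreducible. Assume:
\begin{enumerate}
\item[(a)] $\rho_T$ is upper triangular modulo $\varpi^N$, with residual diagonal $(\varphi,1)$, and $T^+\equiv\cO e_1\bmod\varpi^N$;
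\item[(b)] for some $\ell$ dominant in $\Sigma$, the lower left entry of $\rho_T(\tau_\ell)$ has valuation exactly $N$.
\end{enumerate}
Let $T'=\varpi^{-N}\cO e_1\oplus\cO e_2$ and $A'=V/T'$. Then $\Sel(A)$ and $\Sel(A')$ are cotorsion, $\mu(A)=N$, $\mu(A')=0$ and $\lambda(A)=\lambda(A')$.
\end{Th}

We first check that dominant primes are available.

\begin{Lemma}\label{dominant}
Let $F/\Q$ be a Galois extension containing $F_0=\Q(\varphi,\mu_{p^\infty})$, with $\Gal(F/F_0)$ topologically finitely generated. There is an integer $w_F$ with the following property. For every number field $E\subset F$ and every $\Sigma$, some prime $\ell\notin\Sigma$ splits completely in $E$, has $w(\sigma_\ell)=w_F$, and is dominant in $\Sigma\cup\{\ell\}$.
\end{Lemma}
\begin{proof}
Suppose $y(G_F)=0$. Then $y(G_{F_0})$ is a finite subgroup of $\Omega$ stable under multiplication by the values of $\varphi\kappa$, so it is zero. Thus $y$ factors through an abelian group, and its class is killed by every $\varphi\kappa(g)-1$. This is a contradiction. Similarly $z(G_F)\neq0$.

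A group is not the union of two proper subgroups, so $w_F:=w(\sigma)$ is finite for some $\sigma\in G_F$. Take $\sigma_\ell$ sufficiently close to $\sigma$. Then $w(\sigma_\ell)=w_F$, and $s_\ell$ is as large as we please.
\end{proof}

In the situation of Theorem \ref{criterion}, put $B=A'[\varpi]$. There is an exact sequence
\[0\to\F\to B\to\F(\varphi)\to0\]
which is ramified at $\ell$, and the composite $\F\to B\to B^-$ is an isomorphism. Let $\mathcal S\subset H^1(G_\Sigma,B\otimes\cD)$ consist of the classes which are trivial on $G_\ell$, have trivial image in $H^1(G_p,B^-\otimes\cD)$, and map into $\cK y$.

\begin{Proposition}\label{finite}
We have $\dim_\F\mathcal S\leq2s+w(\sigma_\ell)$. Consequently $\Sel^\Sigma(B)$ is finite.
\end{Proposition}
\begin{proof}
Put $e_y=\ord_ty(\sigma_\ell)$ and $e_z=\ord_tz(\sigma_\ell)$. For $v\neq p$, evaluation at $\tau_v$ identifies $H^1(G_v,\cD)$ with $\cD[\kappa(\sigma_v)-v]$. This is $\cD[t^{s_v}]$ if $v\equiv1\bmod p$, and is zero otherwise.

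Let $u\in H^1(G_\Sigma,\cD)$ be trivial on $G_p$. Then $t^su$ is locally trivial away from $\ell$. The local invariants of $t^su\cup z\in H^2(G_\Sigma,(\cK/\Omega)\otimes\mu_p)$ sum to zero. Since $z$ is unramified at $\ell$, the invariant there is a unit times $t^su(\tau_\ell)z(\sigma_\ell)$. Hence
\begin{equation}\label{rec}t^{s+e_z}u(\tau_\ell)=0.\end{equation}
Such a class $u$ is determined by its localizations, because $\Q_\infty$ has no unramified extension of degree $p$ which is Galois. So these classes form a space of dimension at most $2s+e_z$. The kernel of $\mathcal S\to\cK y$ lies in the image of this space.

Now represent a class in $\mathcal S$ by a cocycle $x$ lifting the cocycle $ay$. Suppose that $a$ has a pole of order $n>e_y$. On $G_\ell$, the cocycle $x$ is the coboundary of an element of $B\otimes\cD$; let $b$ be the image of this element in $\cD(\varphi)$. The equation
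\[(\kappa(\sigma_\ell)-1)b=ay(\sigma_\ell)\neq0\]
shows that $b$ has annihilator $(t^{n-e_y+s_\ell})$. As $B$ is ramified at $\ell$, the element $x(\tau_\ell)\in\cD\subset B\otimes\cD$ is a unit multiple of $b$.

The cocycle $u=t^nx$ takes values in $\cD$. Its class is trivial on $G_p$ because $\F\simeq B^-$. But $u(\tau_\ell)$ has annihilator $(t^{s_\ell-e_y})$, and $s_\ell-e_y>s+e_z$. This contradicts \eqref{rec}. So the image of $\mathcal S$ in $\cK y$ has dimension at most $e_y$, which proves the bound.

Finally, each of the three conditions defining $\mathcal S$ cuts out a subgroup of finite index in $\Sel^\Sigma(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Proposition \ref{finite}, $\Sel^\Sigma(A')$ is cofinitely generated over $\cO$. The surjection $A\to A'$ has kernel $C=A^+[\varpi^N]$ and induces $A^-\simeq A'^-$. The module $C$ is an $N$-fold extension of $\F(\varphi)$, for which $H^0=H^2=0$. We therefore have an exact sequence
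\begin{equation}\label{isog}H^0(A')\to H^1(C)\to\Sel^\Sigma(A)\to\Sel^\Sigma(A')\to0,\end{equation}
and $H^1(C)$ is an $N$-fold extension of $H^1(\F(\varphi))$. By Fact \ref{FW}, $H^1(C)$ has $\mu=N$ and $\lambda=0$. The first map in \eqref{isog} has finite image. Now apply Fact \ref{GV}.
\end{proof}

\begin{Proposition}\label{lie}
Let $F_\infty\supset\Q_\infty$ be a finitely ramified Galois extension of $\Q$ whose group $G$ is a torsion-free pro-$p$ $p$-adic Lie group. Under the hypotheses of Theorem \ref{criterion}, the Selmer group of $A$ over $F_\infty$ is cotorsion over $\cO[[G]]$, with $\mu=N$.
\end{Proposition}
\begin{proof}
Enlarge $\Sigma$ so that $F_\infty\subset\Q_\Sigma$; the group $\Sel^\Sigma(B)$ remains finite. Put $H=\Gal(F_\infty/\Q_\infty)$. Closed subgroups of $H$ have finite cohomology groups with finite coefficients. Inflation-restriction thus shows that $\Sel^\Sigma(B/F_\infty)^H$ is finite. By Nakayama's lemma, $\Sel^\Sigma(A'/F_\infty)$ is cofinitely generated over $\cO[[H]]$, and so are the local terms away from $p$. Such modules are cotorsion over $\cO[[G]]$ with $\mu=0$ \cite{Ho}.

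As $H$ is pro-$p$, the groups $H^0$ and $H^2$ of $\F(\varphi)$ still vanish over $F_\infty$, by Shapiro's lemma and d\'evissage. So its $H^1$ has $\F[[G]]$-corank $1$ by the Euler characteristic formula. The analogue of \eqref{isog} gives the result.
\end{proof}

\section{On the $\lambda$-invariant}\label{s4}
We keep the hypotheses of Theorem \ref{criterion}. The first result adapts \cite[Proposition 2.8]{GV} to a case in which $H^0(B)\neq0$.

\begin{Proposition}\label{formula}
We have $\lambda(A)=\dim_\F\Sel^\Sigma(B)-1-\sum_{v\in\Sigma\setminus\{p\}}s_vd_v$.
\end{Proposition}
\begin{proof}
The map $H^1(B)\to H^1(G_p,B^-\otimes\cD)$ has finite kernel, and both sides have $\Omega$-corank $1$. The target is $t$-divisible, because $H^2(G_p,\F)=0$. So the map is onto.

Let $J$ be the image of $H^1(A')$ in $H^1(I_\infty,A'^-)$. Then $J[\varpi]$ lies in the Frobenius invariants of $H^1(I_\infty,B^-)$, so $H^1(A')[\varpi]\to J[\varpi]$ is onto. Also $H^1(A')$ is divisible, since $H^2(B)=0$. By the snake lemma, $\Sel^\Sigma(A')$ is divisible. Its $\varpi$-torsion is the quotient of $\Sel^\Sigma(B)$ by $H^0(A')/\varpi$. As $V$ is odd and irreducible, $H^0(A')$ is finite, so $\dim H^0(A')/\varpi=\dim H^0(B)=1$. Conclude by Fact \ref{GV}.
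\end{proof}

\begin{Proposition}\label{bound}
Suppose $\Sigma=S\sqcup\{\ell\}\sqcup Q$, where $\rho_T$ is Steinberg at $\ell$ and the primes of $Q$ are nonsplit. Then $\lambda(A)\leq r_S+1+2s+w(\sigma_\ell)$. This bound depends only on $\varphi$, $S$ and $w(\sigma_\ell)$.
\end{Proposition}
\begin{proof}
Consider a prime of $\Q_\infty$ above $\{\ell\}\cup Q$. The local invariants of $B$ are one-dimensional, while those of $A'$ contain $(K/\cO)(\chi\xi)$. So the latter are divisible, and the local $H^1$ of $B$ injects into that of $A'$.

Hence the preimage $\mathcal S'\subset H^1(B)$ of $\Sel(A')[\varpi]$ consists of classes trivial above $\{\ell\}\cup Q$. In particular it maps into $H^1(G_S,\cD(\varphi))$. The unramified classes of $B^-$ at $p$ form a line. Therefore $\mathcal S\cap\mathcal S'$ has codimension at most $r_S+1$ in $\mathcal S'$. Since $\lambda(A)\leq\dim\mathcal S'$, Proposition \ref{finite} gives the bound.
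\end{proof}

\section{Lifting theorems for reducible representations}\label{s5}
Put $\g=\mathfrak{sl}_2(\cO)$, $\g_n=\g/\varpi^n$ and $\Gamma_n=\ker(\op{SL}_2(\cO)\to\op{SL}_2(\cO/\varpi^n))$. For a finite Galois module $U$, let $U^*$ be its Tate dual. The trace form identifies $\g_n^*$ with $\g_n(1)$. We first construct lifts to any finite precision, and then pass to characteristic zero.

Let $U$ be a finite $\F_p[G_\Q]$-module, and let $L\supset\mu_p$ be a finite Galois extension of $\Q$ over which $U$ is trivial. Suppose that $v\ne p$ is unramified in $L$ and that $\sigma_v$ acts on $L$ as $\sigma\in\{1,c\}$. Then a class $h\in H^1(G_v,U)$ has \emph{coordinates}
\[\big(\tfrac{1+\sigma}2h(\sigma_v),\,h(\tau_v)\big)\in U^{\sigma=1}\oplus U^{\sigma=\bar\chi(\sigma)},\]
and these give an isomorphism. Identify $\mu_p$ with $\F_p$. For a suitable normalization of $\tau_v$, the local Tate pairing is
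\[\langle(x,n),(x',n')\rangle_v=\langle n,x'\rangle-\langle x,n'\rangle.\]

\begin{Lemma}\label{doubling}
Let $n_1,\dots,n_r$ generate $U$ over $\F_p[G_\Q]$, where $c_an_a=\bar\chi(c_a)n_a$ for some $c_a\in\{1,c\}$. Let $\Sigma$ contain the primes ramified in $L$, and let $f_v\in H^1(G_v,U)$ for $v\in\Sigma$. Assume that
\begin{align}
\textstyle\sum_{v\in\Sigma}\langle f_v,\eta\rangle_v&=0&&\text{for all }\eta\in H^1(L/\Q,U^*),\label{lin}\\
\textstyle\sum_{v\in\Sigma}\langle f_v,\Psi f_v\rangle_v&=0&&\text{for all }\Psi\in\Hom_{G_\Q}(U,U^*).\label{quad}
\end{align}
Then there is $h\in H^1(\Q,U)$ with $h|_{G_v}=f_v$ for $v\in\Sigma$ and $h(G_L)=U$, which has the following property. If $h$ ramifies at $v\notin\Sigma$, then for some $a$, the element $\sigma_v$ acts on $L$ as $c_a$ and $h|_{G_v}$ has coordinates $(0,n_a/2)$.
\end{Lemma}
\begin{proof}
Add to $\Sigma$ some primes split in $L$, with unramified classes $f_v$ whose values at Frobenius span $U$. This preserves the hypotheses and will ensure $h(G_L)=U$.

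We construct classes $h_1,h_2,\dots$ and disjoint sets $Q_j=\{v_{j,1},\dots,v_{j,r}\}$ of new primes, with the Frobenius at $v_{j,a}$ acting on $L$ as $c_a$, such that:
\begin{enumerate}
\item[(i)] $h_j$ is unramified outside $\Sigma\cup Q_j$, equals $f_v$ at $v\in\Sigma$, and has coordinates $(x_{j,a},n_a)$ at $v_{j,a}$ for some $x_{j,a}$;
\item[(ii)] for $i<j$, both $h_j$ at $v_{i,a}$ and $h_i$ at $v_{j,a}$ have coordinates $(-x_{i,a},0)$;
\item[(iii)] $(h_1,\dots,h_j):G_L\to U^j$ is onto.
\end{enumerate}
Granting this, some $i<j$ have $x_{i,a}=x_{j,a}$ for all $a$, and $h=(h_i+h_j)/2$ is as required.

Suppose $h_1,\dots,h_{j-1}$ are constructed, and let $L'/L$ be the extension that they cut out. Let $\Sigma'$ consist of $\Sigma$, the sets $Q_i$ for $i<j$, and some further primes split in $L'$. On $\Sigma$ and the $Q_i$, let $f'_v$ be the local class that (i) and (ii) demand of $h_j$. At the further primes choose unramified $f'_v$ whose values span $U$; this will give (iii). We seek $g_1,\dots,g_r\in G_L$ with $h_i(g_a)=-x_{i,a}$ for $i<j$, such that the functional
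\[\Theta(\eta)=\sum_{v\in\Sigma'}\langle f'_v,\eta\rangle_v+\sum_a\langle n_a,\eta(g_a)\rangle\]
vanishes on the finite group $H^1(G_{\Sigma'},U^*)$.

By (iii) we can choose $g_a$ with the required values $h_i(g_a)$. Again by (iii), $H^1(L'/\Q,U^*)$ is spanned by $H^1(L/\Q,U^*)$ and the classes $\Psi h_i$. On the former, $\Theta$ vanishes by \eqref{lin}. On the latter, global reciprocity and \eqref{quad} give
\[\Theta(\Psi h_i)=\sum_a\big(\langle x_{i,a},\Psi n_a\rangle-\langle n_a,\Psi x_{i,a}\rangle\big)=-\sum_{v\in Q_i}\langle h_i,\Psi h_i\rangle_v=\sum_{v\in\Sigma}\langle f_v,\Psi f_v\rangle_v=0.\]
Now multiply the $g_a$ by elements of $G_{L'}$. This changes $\Theta$ by an arbitrary member of a certain group of functionals. A class $\eta$ is killed by this group precisely when the Galois module $\eta(G_{L'})$ is orthogonal to every $n_a$, that is, when $\eta\in H^1(L'/\Q,U^*)$. So we can arrange $\Theta=0$.

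Choose $v_{j,a}$ with Frobenius $g_ac_a$ in the field cut out by $L'$ and $H^1(G_{\Sigma'},U^*)$. Any cocycle sends $c_a$ into the image of $c_a-1$. Hence $h_i$ has coordinates $(-x_{i,a},0)$ at $v_{j,a}$, and a class with second coordinate $n_a$ pairs with $\eta$ there to give $\langle n_a,\eta(g_a)\rangle$. By the Poitou--Tate sequence, $\Theta=0$ is exactly the condition for the existence of $h_j$.
\end{proof}

Fix $M\geq1$ and a finite Galois extension $E\supset\Q(\bar\rho,\mu_{p^M})$ of $\Q$. Let $R$ be a finite local $\cO/\varpi^M$-algebra with residue field $\F$. Suppose that $v$ is unramified in $E$ and that $\sigma_v$ acts on $E$ as $1$ or $c$; put $\epsilon=1$ or $-1$ accordingly. For $x\in R$ define a tame representation
\[\St(x):\qquad\sigma_v\mapsto\mtx{\epsilon}{0}{0}{1},\qquad\tau_v\mapsto\mtx{1}{0}{x}{1},\]
trivial on the prime-to-$p$ part of inertia. We call $v$ \emph{auxiliary of sign $\epsilon$} for a representation whose restriction to $G_v$ is conjugate to some $\St(x)$. This condition lifts along surjections of such rings. When $R$ is a quotient of $\cO$, the representation $\St(x)$ is the reduction of the Steinberg datum
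\begin{equation}\label{st}
\sigma_v\mapsto\xi(\sigma_v)\mtx{1}{0}{0}{v},\qquad\tau_v\mapsto\mtx{1}{0}{x}{1},\qquad\xi^2=\nu\chi^{-1},\quad\bar\xi(\sigma_v)=\epsilon.
\end{equation}

\begin{Corollary}\label{step}
Let $I\subsetneq R$ be an ideal killed by the maximal ideal, and put $U=\g_1\otimes_\F I$. Let $\rho'$ be a lift of $\bar\rho$ to $R$, and let $\Sigma$ contain the primes ramified in $L=E(\rho')$. For $v\in\Sigma$ let $(1+f_v)\rho'|_{G_v}$ be local lifts satisfying \eqref{lin} and \eqref{quad}. Then there is $\rho''\equiv\rho'\bmod I$ which is $(1+U)$-conjugate to the given lift at each $v\in\Sigma$ and has $\rho''(G_L)=1+U$. Its other ramified primes are auxiliary, and have sign $-1$ if $\bar\rho$ is indecomposable.
\end{Corollary}
\begin{proof}
If $\bar\rho$ is indecomposable, its image contains a nontrivial upper unipotent element. So $U$ is generated by strictly lower triangular elements $n_a$, and we take $c_a=c$. Otherwise take $c_a=1$, with each $n_a$ of the form (nilpotent matrix)$\otimes x$. Put $\rho''=(1+h)\rho'$.
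\end{proof}

\begin{Proposition}\label{generic}
Assume $\varphi\neq\bar\chi^{-1}$, and also $\varphi\neq\bar\chi$ if $\bar\rho$ is split. Let $\rho_N:G_S\to\GL_2(\cO/\varpi^N)$ lift $\bar\rho$, and suppose that $\rho_N|_{G_v}$ is the reduction of a local datum $\rho_v$ for each $v\in S$. Let $M\geq N$ and $E=\Q(\rho_N,\mu_{p^M})$. Then $\rho_N$ has a lift $\rho_M$ modulo $\varpi^M$ such that:
\begin{enumerate}
\item for $v\in S$, the restriction $\rho_M|_{G_v}$ is $\Gamma_N$-conjugate to $\rho_v\bmod\varpi^M$;
\item $\rho_M(G_E)=\Gamma_N/\Gamma_M$;
\item the other ramified primes are auxiliary, of sign $-1$ if $\bar\rho$ is indecomposable.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $L=\Q(\rho',\mu_{p^M})$ for any lift $\rho'$ of $\bar\rho$ to a finite quotient of $\cO$. We claim, as in \cite{FKP2}, that
\begin{equation}\label{vanish}\Hom_{G_\Q}(\g_1,\g_1^*)=0,\qquad H^1(L/\Q,\g_1^*)=0.\end{equation}
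Put $L_1=\Q(\bar\rho,\mu_p)$. The simple $\F_p[G_\Q]$-constituents of $\g_1$ and of the $p$-group $\Gal(L/L_1)$ are trivial or occur in $\F(\varphi^{\pm1})$. The module $\g_1^*$ has graded pieces $\F(\bar\chi\varphi)$, $\F(\bar\chi)$, $\F(\bar\chi\varphi^{-1})$, from bottom to top. If $\varphi\neq\bar\chi^{\pm1}$, parity shows that there is no common constituent. If $\bar\rho$ is indecomposable, every nonzero submodule of $\g_1^*$ meets the bottom piece, whose character is even and nontrivial. In either case there is no nonzero equivariant homomorphism from $\g_1$ or $\Gal(L/L_1)$ to $\g_1^*$.

It remains to treat $H^1(L_1/\Q,\g_1^*)$. Identify the Sylow $p$-subgroup $P$ of $\Gal(L_1/\Q)$ with a subgroup of $\F$ by the upper right entry. By parity, only the middle piece can have nonzero $H^1$, and only if $\varphi=\bar\chi$. A class then comes from the upper triangular submodule and gives a homomorphism $f:P\to\F$. The function $(u,u')\mapsto uf(u')$ is a coboundary, hence symmetric, so $f$ is a multiple of the inclusion. Such $f$ come from $H^0$ of the top piece. The class is therefore zero, which proves \eqref{vanish}.

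We now lift one power of $\varpi$ at a time. At every prime there is a local lift of the required shape, unramified if the prime is outside $S$ and so far unramified. So the obstruction to a global lift lies in $\op{Sha}^2(\Q,\g_1)$. This group is dual to $\op{Sha}^1(\Q,\g_1^*)\subset H^1(L_1/\Q,\g_1^*)=0$. Choose a global lift $\rho'$ and apply Corollary \ref{step}, whose hypotheses hold by \eqref{vanish}.
\end{proof}

When $\varphi=\bar\chi^{-1}$, the groups in \eqref{vanish} do not vanish. Following Shafarevich, we introduce many variables and kill the obstructions by specializing them.

Let $\Phi$ be a functor from finite sets and partially defined maps to finite $\F_p$-vector spaces. For $x\in X$, let $\varepsilon_x$ be the identity map of $X$ with $x$ removed from its domain. These commuting idempotents give a decomposition $\Phi(X)=\bigoplus_{Z\subset X}\Phi(X)_Z$, where $\varepsilon_x$ acts on $\Phi(X)_Z$ by $0$ if $x\in Z$ and by $1$ otherwise. Say that $\Phi$ has \emph{degree at most $d$} if $\Phi(X)_Z=0$ whenever $|Z|>d$. Finite degree is preserved by subquotients, extensions and tensor products.

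\begin{Lemma}\label{shrink}
Suppose $\Phi$ has degree at most $d$ and $\Phi(\emptyset)=0$. For each $X$ there is $X'$ such that every $o\in\Phi(X')$ is killed by some surjective partial map $X'\to X$.
\end{Lemma}
\begin{proof}
Let $X'=X\times\{1,\dots,n\}$, with projections $\pi_1,\pi_2$. For $a\in\F_p^n$, restrict $\pi_1$ to $X\times\{i:a_i\neq0\}$. This partial map sends $o$ to
\[\sum_{0<|Z|\leq d}\Big(\prod_{i\in\pi_2(Z)}a_i^{p-1}\Big)\pi_{1*}(o_Z).\]
If $n>d(p-1)\dim\Phi(X)$, the Chevalley--Warning theorem gives a zero $a\neq0$.
\end{proof}

\begin{Proposition}\label{exceptional}
Let $\bar\rho$ be indecomposable, let $\rho_0:G_S\to\GL_2(\cO/\varpi^M)$ be a lift, and put $E=\Q(\rho_0,\mu_{p^M})$. Let $\mathcal L$ be an infinite set of primes outside $S$ which split completely in $E$, and let $1\leq N\leq M$. There are a nonempty finite set $\mathcal L'\subset\mathcal L$ and a representation $\rho_M\equiv\rho_0\bmod\varpi^N$ which is $\Gamma_N$-conjugate to $\rho_0$ at each $v\in S$ and to $\St(\varpi^N)$ at each $\ell\in\mathcal L'$. Moreover $\rho_M$ satisfies (2) and (3) of Proposition \ref{generic}.
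\end{Proposition}
\begin{proof}
For a finite set $X$, consider $(\cO/\varpi^M)[u_x:x\in X]$ and its ideals $J=(u_x)_x$ and $\mathfrak m=(\varpi,J)$. Let $R_r(X)$ be the quotient by $\mathfrak m^rJ$. Put
\[P_r(X)=\ker\big(\op{SL}_2(R_r(X))\to\op{SL}_2(\cO/\varpi^M)\big),\qquad U_r(X)=\g_1\otimes\mathfrak m^rJ/\mathfrak m^{r+1}J.\]
These are functorial for partial maps, a variable outside the domain being sent to $0$. The functor $U_r$ has degree at most $r+1$.

Call a lift $\varrho$ of $\rho_0$ to $R_r(X)$ \emph{full} if $\varrho(G_E)=P_r(X)$. In that case $g\mapsto(\varrho(g)\rho_0(g)^{-1},g|_E)$ identifies $\Gal(E(\varrho)/\Q)$ with $\mathcal G_r(X)=P_r(X)\rtimes\Gal(E/\Q)$. Call $\varrho$ \emph{good} if it is full and:
\begin{itemize}
\item it is $P_r(X)$-conjugate to $\rho_0$ at each $v\in S$;
\item for some finite $\mathcal L'\subset\mathcal L$ and some surjection $\pi:\mathcal L'\to X$, it is $P_r(X)$-conjugate to $\St(u_{\pi(\ell)})$ at each $\ell\in\mathcal L'$;
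\item its other ramified primes are auxiliary of sign $-1$.
\end{itemize}
Both properties are preserved by surjective partial maps. We show by induction on $r$ that good lifts exist for every $X$. For $r=0$, take $\rho_0$.

Write $U=U_r$, and consider the functors
\begin{align*}
\Phi_1(X)&=\op{Sha}^2(\Q,U(X)),\\
\Phi_2(X)&=H_1\big(\mathcal G_{r+1}(X),U(X)(-1)\big)\oplus\big(U(X)\otimes_{\F_p}U(X)(-1)\big)_{G_\Q}.
\end{align*}
The summands of $\Phi_2$ are dual to $H^1(\mathcal G_{r+1},U^*)$ and $\Hom_{G_\Q}(U,U^*)$. Both functors vanish on $\emptyset$ and have finite degree. For the homology group, this follows from the exact sequence
\[P_{r+1}^{\op{ab}}\otimes U(-1)\to H_1(\mathcal G_{r+1},U(-1))\to H_1(\Gal(E/\Q),U(-1)),\]
since $P_{r+1}$ has a functorial filtration with quotients $U_0,\dots,U_r$.

Given $X$, apply Lemma \ref{shrink} to $(\Phi_2,X)$ to get $X'$, and to $(\Phi_1,X')$ to get $X''$. Take a good lift over $R_r(X'')$. It lifts locally everywhere to $R_{r+1}(X'')$, so its obstruction lies in $\Phi_1(X'')$. After pushing forward to $X'$ by a suitable map, it has a lift $\rho'$ to $R_{r+1}(X')$. Corollary \ref{step}, with all $f_v=0$, lets us assume that $\rho'$ is full.

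Let $\Sigma$ contain $S$, $\mathcal L'$ and the primes ramified in $E(\rho')$. At each $v\in\Sigma$ choose a local lift $(1+f_v)\rho'|_{G_v}$ of the shape required for goodness. The left sides of \eqref{lin} and \eqref{quad} define an element of $\Phi_2(X')$, compatibly with surjective partial maps. Push forward to $X$ so that this element vanishes. Corollary \ref{step} now gives a good lift over $R_{r+1}(X)$.

Finally take $X=\{x\}$ and $r=M$, and substitute $u_x=\varpi^N$.
\end{proof}

We turn to characteristic zero. The line of a local datum defines submodules $\fn\subset\fb\subset\g$, with graded pieces $\cO(\alpha),\cO,\cO(\alpha^{-1})$. Call a cocycle $G_v\to\fb$ \emph{admissible} if its image in $\fb/\fn$ is zero (for a Steinberg datum) or unramified (otherwise). Let $Z_v^0\subset Z^1(G_v,\g)$ be spanned by the admissible cocycles and the coboundaries, and let $Z_v$ be its saturation.

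Put $\delta_v=1$ if $v=p$, and $\delta_v=0$ otherwise. By local duality and the Euler characteristic formula, the admissible cocycles have rank $2+\delta_v$ in both cases. The coboundaries add one to the rank, as $\alpha\neq1$. Thus
\begin{equation}\label{rank}\op{rank}Z_v=3+\delta_v.\end{equation}
The \emph{defect} of the datum is the least $e$ such that $\varpi^e$ kills $Z_v/Z_v^0$ and the torsion of $H^2(G_v,\cO(\alpha))$. It is finite, and is invariant under conjugation.

\begin{Lemma}\label{defect}
A Steinberg datum at $v\neq p$ has defect $0$ if $v\not\equiv1\bmod p$. The datum \eqref{st} with $x=\varpi^N$ has defect at most $N$.
\end{Lemma}
\begin{proof}
Here $H^2(G_v,\cO(1))=\cO$, and $Z^1(G_v,\g)/Z_v^0$ embeds in $H^1(G_v,\g/\fn)$. The torsion of this last group is a quotient of the image of $H^0(G_v,\g/\fn\otimes K/\cO)$ in $\g/\fb\otimes K/\cO=(K/\cO)(-1)$. That image is killed by $v-1$, by Frobenius invariance. For \eqref{st} it is also killed by $x$, by invariance under $\tau_v$.
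\end{proof}

\begin{Th}\label{hensel}
For each $e\geq1$ there is $D>e$, depending only on $e$ and $\cO$, with the following property. Put $M=2D$. Let $\rho_M:G_\Sigma\to\GL_2(\cO/\varpi^M)$ be a lift of $\bar\rho$ with $\rho_M(G_{\Q(\mu_{p^M})})\supset\Gamma_e/\Gamma_M$. Suppose that each $\rho_M|_{G_v}$, for $v\in\Sigma$, is the reduction of a local datum $\rho_v$ of defect at most $e$. Then there is an absolutely irreducible $\rho:G_\Q\to\GL_2(\cO)$, congruent to $\rho_M$ modulo $\varpi^D$, such that:
\begin{enumerate}
\item for $v\in\Sigma$, the restriction $\rho|_{G_v}$ has a stable line with unramified quotient, congruent to the line of $\rho_v$ modulo $\varpi^D$, and it is Steinberg if and only if $\rho_v$ is;
\item outside $\Sigma$, the representation $\rho$ ramifies at only finitely many primes, all nonsplit.
\end{enumerate}
\end{Th}
\begin{proof}
We write $C$ for various constants depending only on $e$ and $\cO$, and say that an element has \emph{order} $a$ if its annihilator is $(\varpi^a)$. Put $L=\Q(\rho_M,\mu_{p^M})$.

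The modules $H^i(\Gamma_e,\g)$ are finitely generated, and are finite for $i=0,1$ by Lazard's comparison theorem \cite[V.2.4]{La} and Whitehead's lemma. The group $\Gal(L/\Q)$ has a normal subgroup $\Gamma_e/\Gamma_M$ which fixes $\mu_{p^M}$. Hence for $n\leq D$ and $i=0,1$,
\begin{equation}\label{small}\varpi^C\text{ kills }H^i(L/\Q,\g_n)\text{ and }H^i(L/\Q,\g_n^*).\end{equation}
By Burnside's theorem, the image of $\cO[\Gamma_e]$ in $\op{End}(\g)$ contains $\varpi^C\op{End}(\g)$.

For $n\leq D$, let $\mathcal N_v(n)$ be the image of $Z_v$ in $H^1(G_v,\g_n)$. Let $\mathcal H_n\subset H^1(G_\Sigma,\g_n)$ and $\mathcal H_n^*\subset H^1(G_\Sigma,\g_n^*)$ be the resulting Selmer and dual Selmer groups. We may enlarge $\Sigma$ by primes whose Frobenius acts on $L$ as $c$, using conjugates of the data \eqref{st} with $x=0$ and $\epsilon=-1$. These have defect $0$. Among all such enlargements, choose one for which $\mathcal H_D^*$ has minimal length. Let $a$ and $a^*$ be the maximal orders of elements of $\mathcal H_D$ and $\mathcal H_D^*$.

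\emph{Step 1: $a^*\leq a+C$.} Since $Z_v$ is saturated and contains the coboundaries, \eqref{rank} gives
\[\op{length}\mathcal N_v(n)=\op{length}H^0(G_v,\g_n)+n\delta_v.\]
For the same reason, $\mathcal N_v(n)$ is the preimage of $\mathcal N_v(D)$ under $\g_n\hookrightarrow\g_D$. It is also the image of $\mathcal N_v(D)$ under reduction. By \eqref{small}, the map $\mathcal H_n\to\mathcal H_D[\varpi^n]$ has cokernel of length at most $C$, and $\mathcal H_n^*\to\mathcal H_D^*[\varpi^n]$ has kernel of length at most $C$.

As $\rho_M$ is odd, the Greenberg--Wiles formula \cite[8.7.9]{NSW} shows that the lengths of $\mathcal H_n$ and $\mathcal H_n^*$ differ by at most $C$. So in the list
\[\mathcal H_D^*,\quad\mathcal H_D=\mathcal H_D[\varpi^a],\quad\mathcal H_a,\quad\mathcal H_a^*,\quad\mathcal H_D^*[\varpi^a],\]
each length exceeds the next by at most $C$. Hence $\varpi^a\mathcal H_D^*$ has length at most $C$.

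\emph{Step 2: $a+a^*\leq D+C$.} Take $h\in\mathcal H_D$ of order $a$ and $\eta\in\mathcal H_D^*$ of order $a^*$. Work in a basis with $\rho_M(c)=\op{diag}(-1,1)$, and let $E_{21}$ be the lower elementary matrix. By \eqref{small}, the $\cO$-spans of $h(G_L)$ and $\eta(G_L)$ contain elements of orders at least $a-C$ and $a^*-C$. These spans are $\Gamma_e$-stable. So the homomorphisms
\[g\mapsto h(g)\bmod(c-1)\g_D,\qquad g\mapsto\langle E_{21},\eta(g)\rangle\]
on $G_L$ take values of orders at least $a-C$ and $a^*-C$. Choose one $g$ at which both have their maximal order, and a new prime $v$ with Frobenius $gc$ in the field cut out by $L$, $h$ and $\eta$.

By global duality, removing the condition at $v$ increases the length of $\mathcal H_D^*$ by the colength of the image of $\mathcal H_D$ in $H^1_{\op{ur}}(G_v,\g_D)\simeq\cO/\varpi^D$. This is at most $D-a+C$. Imposing the condition $\mathcal N_v(D)^\perp$ then lowers the length by at least $a^*-C$, because of $\eta$. Minimality gives the claim.

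Thus $a^*\leq D/2+C$. We fix $D$ so large that this forces $j+e<D$, where $j=a^*+e$.

\emph{Step 3: successive approximation.} Let $n\geq M$. Suppose we have a representation $\rho_n$ of $G_\Sigma$ modulo $\varpi^n$, whose restrictions lift to representations $\rho_v^{(n)}$ over $\cO$ which satisfy (1) and are congruent to $\rho_v$ modulo $\varpi^D$. Choose a continuous set-theoretic lift $\tilde\rho$ of $\rho_n$ modulo $\varpi^{n+D}$, with determinant $\nu$. Define $\g_D$-valued cochains by
\[\tilde\rho(g)\tilde\rho(g')=(1+\varpi^no(g,g'))\tilde\rho(gg'),\qquad\tilde\rho|_{G_v}=(1+\varpi^nf_v)\rho_v^{(n)}.\]
Then $do=0$ and $df_v=o|_{G_v}$, so $(o,(f_v))$ defines a class in the compactly supported group $H^2_c(G_\Sigma,\g_D)$. This group is dual to $H^1(G_\Sigma,\g_D^*)$, compatibly with the local pairings \cite[\S5.4]{Ne}. Its quotient by the image of $\bigoplus\mathcal N_v(D)$ is therefore dual to $\mathcal H_D^*$, and is killed by $\varpi^{a^*}$. Since $\varpi^eZ_v\subset Z_v^0$, we can write
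\[\varpi^jo=du,\qquad\varpi^jf_v=u|_{G_v}+z_v,\qquad z_v\in Z_v^0.\]
As $n-j\geq D$, the map $\rho'=(1-\varpi^{n-j}u)\tilde\rho$ is a homomorphism modulo $\varpi^{n-j+D}$. Its restriction to $G_v$ is $(1+\varpi^{n-j}z_v)\rho_v^{(n)}$.

By the definition of $Z_v^0$, this restriction has a stable line with unramified quotient character, and the line is congruent to the previous one modulo $\varpi^{n-j}$. In the Steinberg case the character is still $\xi$, and we keep it. Otherwise choose any unramified lift of it to $\cO$. The new character $\alpha'$ has $H^2(G_v,\cO(\alpha'))\simeq H^2(G_v,\cO(\alpha))$, by local duality and $D>e$. The torsion of this group is killed by $\varpi^e$. So the off-diagonal cocycle lifts to $\cO(\alpha')$ after reduction modulo $\varpi^{n-j+D-e}$.

Since $D>j+e$, the representation $\rho_{n+1}=\rho'\bmod\varpi^{n+1}$ satisfies the inductive hypothesis, and $\rho_{n+1}\equiv\rho_n\bmod\varpi^{n-j}$. The representations and their lines converge, and the limit $\rho$ satisfies (1) and (2). Its image modulo $\varpi^{e+1}$ contains $\Gamma_e/\Gamma_{e+1}$, so it is absolutely irreducible.
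\end{proof}

\section{Modular deformations with prescribed invariants}\label{s6}
Call an upper triangular lift $\rho_N$ of $\bar\rho$ modulo $\varpi^N$ \emph{suitable in weight $k$} if it lifts to a local datum of determinant $\nu_k$ at each prime of a set $S$ containing its ramification, and the line at $p$ is congruent to $\cO e_1$ modulo $\varpi^N$.

\begin{Lemma}\label{kummer}
There is a finitely ramified lift $\rho_0=\left(\begin{smallmatrix}\nu_2&b\\0&1\end{smallmatrix}\right)$ of $\bar\rho$ to $\cO$ such that $\rho_0\bmod\varpi^N$ is suitable in weight $k$ whenever $\varpi^N\mid k-2$. For each $\varphi$ there is an indecomposable $\bar\rho$ for which $\varpi^{N-1}\mid k-2$ suffices.
\end{Lemma}
\begin{proof}
Put $\theta=\varphi\bar\chi^{-1}$ and $L=\Q(\theta)$, a field of degree prime to $p$. By Kummer theory, $H^1(\Q,\F(\varphi))$ is a quotient of $(L^\times\otimes\cO(\tilde\theta))^{\Gal(L/\Q)}$. This gives $b$.

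Put $i=0$ if $\varphi|_{G_p}\neq\bar\chi$. Otherwise $p$ splits in $L$, the class $b|_{G_p}$ lies in $\Q_p^\times\widehat\otimes\cO$, and we let $i$ be the $\varpi$-adic valuation of $\ord_p(b)\in\cO$. An element of $L^\times$ with valuation $1$ at one prime above $p$ and $0$ at the others yields a class with $i=0$. Adding $\varpi$ times this class if necessary, we may assume $i\leq1$. In all cases some residually nonzero class has $i=0$.

Put $\delta=\langle\chi\rangle^{k-2}$, which is $1$ modulo $p(k-2)$. It is enough to find local data when $\delta\equiv1\bmod\varpi^{N+i}$. If $v\neq p$ or $k=2$, take $\rho_0\otimes\delta^{1/2}$. If $v=p$ and $\varphi|_{G_p}\neq\bar\chi$, then $H^2(G_p,\cO(\nu_k))=0$, so $b\bmod\varpi^N$ lifts to $\cO(\nu_k)$.

In the remaining case, identify the pro-$p$ abelianization of $G_p$ with $p^{\Z_p}\times(1+p)^{\Z_p}$. There is a homomorphism $f:G_p\to\varpi^N\cO$ with $f(1+p)=\delta(1+p)-1$ and $f\cup b=0$. Write $f=\varpi^jf_0$ with $f_0$ residually nonzero. Let $\delta'$ be the character equal to $1+f$ on the two generators. Then $\delta'=\delta\xi^{-2}$, with $\xi$ unramified and $\xi\equiv1\bmod\varpi^N$. Also $\delta'\equiv1+f\bmod\varpi^{2j}$ and $H^2(G_p,\cO(\chi\delta'))=\cO/\varpi^j$. So the obstruction to lifting $b\bmod\varpi^j$ to $\cO(\chi\delta')$ is $f_0\cup b=0$. Twist the resulting extension by $\xi$.
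\end{proof}

\begin{Proposition}\label{construct}
Let $\bar\rho$ be indecomposable and let $\rho_N$ be suitable in weight $k$. If $\varphi=\bar\chi^{-1}$, assume that $k=2$ and $\rho_N=\rho_0\bmod\varpi^N$.
\begin{enumerate}
\item There is an ordinary modular lift of $\rho_N$ of weight $k$ satisfying the hypotheses of Theorem \ref{criterion}.
\item If $\rho_N=\rho_0\bmod\varpi^N$ is as in Lemma \ref{kummer}, every sufficiently large $\lambda$ occurs among these lifts. If $\varphi\neq\bar\chi^{-1}$, the threshold depends only on $\rho_0$.
\end{enumerate}
\end{Proposition}
\begin{proof}
In the situation of (2), put $F=\Q(\rho_0,\mu_{p^\infty})$ and let $S$ be the set of primes ramified in $F$. Otherwise put $F=\Q(\rho_N,\mu_{p^\infty})$. Let $e\geq N$ bound the defects of the data at $S$, and take $D$ and $M$ from Theorem \ref{hensel}.

If $\varphi\neq\bar\chi^{-1}$, use Lemma \ref{dominant} to choose $\ell$ split in $\Q(\rho_N,\mu_{p^M})$ and dominant in $S\cup\{\ell\}$, with $w(\sigma_\ell)=w_F$. Give it the datum \eqref{st} with $x=\varpi^N$. Apply Proposition \ref{generic} to $S\cup\{\ell\}$ to obtain $\rho_M$.

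If $\varphi=\bar\chi^{-1}$, choose successively primes $\ell_1,\ell_2,\dots$ split in $\Q(\rho_0\bmod\varpi^M,\mu_{p^M})$, with $\ell_n$ dominant in $S\cup\{\ell_1,\dots,\ell_n\}$. Apply Proposition \ref{exceptional} to obtain $\rho_M$, and let $\ell$ be the last member of $\mathcal L'$.

In both cases Lemma \ref{defect} shows that all defects are at most $e$. Theorem \ref{hensel} gives a representation $\rho^{(0)}$, which is modular by Fact \ref{modular}. All the further primes are $-1$ modulo $p$, so $\ell$ remains dominant. The data at $p$ and $\ell$ were only conjugated by $\Gamma_N$ and then changed modulo $\varpi^D$, where $D>N$. So hypotheses (a) and (b) of Theorem \ref{criterion} hold. This proves (1). If $\varphi\neq\bar\chi^{-1}$, Proposition \ref{bound} bounds $\lambda(\rho^{(0)})$ in terms of $S$ and $w_F$.

For (2), it now suffices to realize $\lambda(\rho^{(0)})+n$ for each $n\geq1$. Choose $g\in G_\Q$ acting as $c$ on $\Q(\varphi,\mu_p)$, with $\chi(g)=-(1+p)$. The matrix $\rho_M(g)$ is diagonalizable, with eigenvalues congruent to $\chi(g)$ and $1$ modulo $\varpi^N$. Since $\rho_M(G_E)=\Gamma_N/\Gamma_M$, we can multiply $g$ by an element of $G_E$ so that the ratio of the eigenvalues is $\chi(g)$ modulo $\varpi^M$.

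Choose new primes $q_1,\dots,q_n$ with Frobenius $g$ in $E(\rho_M)$. They have $s_{q_i}=1$, and $\rho_M|_{G_{q_i}}$ is the reduction of a Steinberg datum with $\bar\xi=1$ and defect $0$. Add them to $\Sigma$ and apply Theorem \ref{hensel} again. We obtain a modular lift $\rho^{(n)}$ satisfying the hypotheses of Theorem \ref{criterion}.

The representations $\rho^{(0)}$ and $\rho^{(n)}$ and their ordinary lines agree modulo $\varpi^{N+1}$, so they give the same $B$ and $B^-$. Apply Proposition \ref{formula} to both, with a common set of primes. At a prime $v\neq p$ of the original $\Sigma$, the number $d_v$ depends only on the residual characters and on whether the datum is Steinberg, so it is the same for both. At the remaining primes, $v\equiv-1\bmod p$ and $\bar\rho(\sigma_v)$ has eigenvalues $\pm1$. There $d_v=1$ for a representation which is unramified or nonsplit. For $\rho^{(n)}$ at $q_i$ we have $d_{q_i}=0$, because it is ramified and $\bar\xi=1$. Hence $\lambda(\rho^{(n)})=\lambda(\rho^{(0)})+n$.
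\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\bar\rho$ is indecomposable, combine Lemma \ref{kummer}, Proposition \ref{construct} and Theorem \ref{criterion}. If $\bar\rho$ is split, take the indecomposable representation in the last sentence of Lemma \ref{kummer}, and apply Proposition \ref{construct} with $N+1$ in place of $N$. The sublattice $\cO e_1\oplus\varpi\cO e_2$ reduces to $\varphi\oplus1$. It satisfies the hypotheses of Theorem \ref{criterion} for $N$, and has the same $\lambda$-invariant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spectrum}]
Only the value $0$ remains to be decided. If $T^+$ reduces to the line $\F(\varphi)$, then $H^1(\F(\varphi))$ maps to $\Sel^\Sigma(A)$ with finite kernel, which excludes $\mu=0$. Otherwise $\F(\varphi)\simeq T^-/\varpi$ as $G_p$-modules, so $\varphi$ is unramified at $p$ and $\bar\rho|_{G_p}$ splits. In this case $\Sel^\Sigma(A[\varpi])$ has finite image in $H^1(\F)$, and the kernel comes from classes in $H^1(\F(\varphi))$ unramified at $p$. So $\mu=0$ by Fact \ref{FW}; this is the argument of \cite[Proposition 5.10]{Gr}.

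It remains to construct a lift of the second kind when $\varphi$ is unramified at $p$ and $\bar\rho|_{G_p}$ splits. If $\bar\rho$ is indecomposable, take the data of $\rho_0$ away from $p$. At $p$ take $\tilde\varphi\oplus\langle\chi\rangle$, with the line $\langle\chi\rangle$. Apply Proposition \ref{generic} with $N=1$, Theorem \ref{hensel} and Fact \ref{modular}. If $\bar\rho$ is split, twist by $\tilde\varphi$ one of the lifts of $\varphi^{-1}\oplus1$ constructed above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
For $v\in S_1$, the existence of a ramified extension forces $\varphi|_{G_v}=\bar\chi$. At the other primes $v\neq p$, the group $\bar\rho(I_v)$ has order prime to $p$.

(1) The group $H^1(G_{S_0},\F(\varphi))$ is nonzero, and its classes have $m=\infty$. So the split case follows from the indecomposable case, as in the proof of Theorem \ref{main}. Let $\bar\rho$ be indecomposable, with upper right entry $\bar b$. Choose an integer $n\leq m$ with $N\leq2n-1$.

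For $v\in S_0\cup S_1$, the restriction $\bar\rho|_{G_v}$ lifts to an upper triangular datum with $\xi\equiv1\bmod\varpi^n$. Indeed, for $v\in S_0$ we have $H^2(G_v,\cO(\nu))=0$, and we take $\xi=1$. For $v\in S_1$ we take $\xi=\langle\chi\rangle^{(k-2)/2}$ and use Kummer theory. If $n=1$, apply Proposition \ref{construct} to $\rho_1=\bar\rho$.

If $n>1$, conjugate these data by $\op{diag}(\varpi^{n-1},1)$. They become local data for
\[\varrho=\mtx{\nu}{\varpi^{n-1}\bar b}{0}{1}\bmod\varpi^n,\]
which is residually split. Proposition \ref{generic} lifts $\varrho$ modulo $\varpi^{N+n}$, with local data at all ramified primes. The line at $p$ is still $\cO e_1$ modulo $\varpi^n$. Now undo the conjugation. This divides the upper right entries by $\varpi^{n-1}$ and multiplies the lower left entries by $\varpi^{n-1}$. We obtain a lift of $\bar\rho$ modulo $\varpi^N$, with local data that are upper triangular modulo $\varpi^{2n-1}$. The line at $p$ is $\cO e_1$ to the same precision. This lift is suitable, and Proposition \ref{construct} applies.

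(2) Suppose that a lift $\rho$ has degree of alignment at least $2m$. Its determinant is $\nu_k$, because the roots of unity in $\cO$ have order prime to $p$. Let $d$ be the character of $G_\Q$ on $T^-/p^{2m}$. It has $p$-power order and is unramified at $p$. By local class field theory it is also unramified at $S_1$.

For $v\neq p$, the eigenvalues of $\rho(\tau_v)$ are $p$-power roots of unity of degree at most $2$ over $K$. As $p\geq5$, they equal $1$. If $v\notin S_1$, then $\rho(\tau_v)=1+pY$, where $Y^2=0$ and $Y$ is upper triangular modulo $p^{2m-1}$. The diagonal entries of $Y$ are then divisible by $p^m$. Hence $d\bmod p^{m+1}$ is unramified everywhere, and so is trivial.

For $v\in S_1$, the matrix $\rho(\tau_v)$ is a nontrivial unipotent, so the eigenvalues of $\rho(\sigma_v)$ have ratio $v^{\pm1}$. They are congruent to $\nu(\sigma_v)$ and $1$ modulo $p^{m+1}$. Since $v^2\not\equiv1\bmod p$, we get $\nu(\sigma_v)\equiv v$. Thus $\langle v\rangle^{k-2}\equiv1\bmod p^{m+1}$ for all $v\in S_1$, contrary to the definition of $m$.
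\end{proof}

\section{Examples}\label{s7}
\begin{Example}
Let $\varphi=\bar\chi$ and $\cO=\Z_p$. Since $H^2(G_{\{p\}},\mu_p)=0$, we can choose $y$ and $z$ to reduce modulo $t$ to the Kummer cocycle of $p$. A prime $\ell\equiv1\bmod p$ is then dominant in $\{p,\ell\}$ whenever $p$ is not a $p$-th power modulo $\ell$. This holds for $p=5$ and $\ell=11$. Theorem \ref{criterion} thus recovers the known values $\mu=1,2,0$ for the curves with Cremona labels $11a1$, $11a2$, $11a3$.

The representation $\bar\chi\oplus1$, which for $p=5$ is that of $11a1$, lies outside the lifting theorem of \cite{RS}. By Corollary \ref{spectrum}, for every odd $p$ the $\mu$-invariants of its weight $2$ lifts to $\Z_p$ are exactly the positive integers.
\end{Example}

\begin{Example}
Let $\varphi=\bar\chi^i$ with $i$ odd and $3\leq i\leq p-4$, and let $\bar\rho$ be unramified outside $p$. This includes the class group examples of \cite[section 7]{RS}. Here $S_1=\emptyset$, so every $\mu\geq1$ occurs in every weight $k\geq2$.
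\end{Example}

\begin{Example}
Let $p=13$, $\cO=\Z_{13}$ and $\varphi=\bar\chi^5$. We have $5^4-1=13\cdot48$, so $\varphi|_{G_5}=\bar\chi$. As $13$ is regular, the Poitou--Tate sequence provides an extension $\bar\rho$ with $S_1=\{5\}$. In weight $k=2+12\cdot13^r$, the theorem of \cite{RS} gives a lift with $\mu\geq r$. Here $m=r+1$, so Theorem \ref{weights} gives each of the values $\mu=1,\dots,2r+1$. It also shows that no lift of this weight has degree of alignment greater than $2r+1$.
\end{Example}

\begin{thebibliography}{99}
\bibitem{BP}J. Bella\"iche, R. Pollack, \textit{Congruences with Eisenstein series and $\mu$-invariants}, arXiv:1806.04240.
\bibitem{Dr}M. J. Drinen, \textit{Finite submodules and Iwasawa $\mu$-invariants}, J. Number Theory 93 (2002).
\bibitem{FKP1}N. Fakhruddin, C. Khare, S. Patrikis, \textit{Relative deformation theory, relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. 170 (2021).
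\bibitem{FKP2}N. Fakhruddin, C. Khare, S. Patrikis, \textit{Lifting and automorphy of reducible mod $p$ Galois representations over global fields}, Invent. Math. 228 (2022).
\bibitem{FW}B. Ferrero, L. Washington, \textit{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. 109 (1979).
\bibitem{GR}E. Ghate, A. Ray, \textit{Deformations of reducible Galois representations with large Selmer $p$-rank}, arXiv:2504.16287.
\bibitem{Gr}R. Greenberg, \textit{Iwasawa theory for elliptic curves}, Lecture Notes in Math. 1716, Springer, 1999.
\bibitem{GV}R. Greenberg, V. Vatsal, \textit{On the Iwasawa invariants of elliptic curves}, Invent. Math. 142 (2000).
\bibitem{HR}S. Hamblen, R. Ramakrishna, \textit{Deformations of certain reducible Galois representations II}, Amer. J. Math. 130 (2008).
\bibitem{Ho}S. Howson, \textit{Euler characteristics as invariants of Iwasawa modules}, Proc. London Math. Soc. 85 (2002).
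\bibitem{KLR}C. Khare, M. Larsen, R. Ramakrishna, \textit{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127 (2005).
\bibitem{La}M. Lazard, \textit{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).
\bibitem{LY}Z. Lin, M. Yin, \textit{On Greenberg's conjecture for rational elliptic curves at Eisenstein primes}, arXiv:2609.40282.
\bibitem{Ne}J. Nekov\'a\v r, \textit{Selmer complexes}, Ast\'erisque 310 (2006).
\bibitem{NSW}J. Neukirch, A. Schmidt, K. Wingberg, \textit{Cohomology of number fields}, 2nd ed., Springer, 2008.
\bibitem{NP}S. Nikoloski, S. Patrikis, \textit{Lifting mod $p^n$ Galois representations}, arXiv:2610.23579.
\bibitem{Pan}L. Pan, \textit{The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. 35 (2022).
\bibitem{PW}R. Pollack, P. Wake, \textit{Iwasawa invariants in residually reducible Hida families}, arXiv:2401.14518.
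\bibitem{Ray}A. Ray, \textit{Constructing Galois representations with prescribed Iwasawa $\lambda$-invariant}, arXiv:2303.06706.
\bibitem{RS}A. Ray, R. Sujatha, \textit{On the $\mu$-invariants of residually reducible Galois representations}, arXiv:2104.10797.
\bibitem{SW}C. Skinner, A. Wiles, \textit{Residually reducible representations and modular forms}, Publ. Math. IH\'ES 89 (1999).
\bibitem{Tr}M. Trifkovi\'c, \textit{On the vanishing of $\mu$-invariants of elliptic curves over $\Q$}, Canad. J. Math. 57 (2005).
\end{thebibliography}
\end{document}
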